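\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title{A short proof of Hansen's extension of\\ Lieb's concavity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hansen proved that the function
\[
f(t_1,\dots,t_k)=\frac{t_1}{t_1+\mu_1}\cdots\frac{t_k}{t_k+\mu_k}
\]
of positive variables is operator concave wherever it is concave. We deduce this from one
identity, which expresses the second derivative of the operator function through the ordinary
Hessian of $f$ and needs only the Neumann series and the product rule. An identity of the same
form holds for every rational formula in which no variable is repeated, and this also yields
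the theorems of Lieb and Ando.
\end{abstract}

\section{Introduction}

Throughout, $f$ is a real function on a convex set $D\subseteq\mathbf R^k,$ and
$H_1,\dots,H_k$ are complex Hilbert spaces. All operators are bounded, and $f$ is assumed
continuous unless the spaces have finite dimension. We put $\mathbf R_+=(0,\infty).$

\subsection{The tensor calculus}

We let each operator on $H_i$ act on the $i$th factor of $H_1\otimes\cdots\otimes H_k,$ so that
operators belonging to different factors commute. A tuple $x=(x_1,\dots,x_k),$ with $x_i$
self-adjoint on $H_i,$ lies in the domain of $f$ when
$\sigma(x_1)\times\cdots\times\sigma(x_k)\subseteq D.$ The spectral theorem then defines $f(x),$
cf.\ Kor\'anyi \cite{koranyi}.

These tuples form a convex set. Indeed, the convex hull of the product of the spectra is the box
$Q(x)=\prod_i[\min\sigma(x_i),\max\sigma(x_i)],$ and
\[
Q((1-s)x+sy)\subseteq(1-s)Q(x)+sQ(y)\qquad 0\le s\le1.
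\]
One calls $f$ matrix convex of order $(n_1,\dots,n_k)$ if $x\to f(x)$ is convex when
$\dim H_i=n_i,$ and operator convex if this map is convex for every choice of the spaces.
Concavity is defined by passing to $-f.$

\subsection{The trace functions}

Take $k=2$ and a pair $(A,B)$ in the domain of $f.$ The multiplications $L_AT=AT$ and $R_BT=TB$
are commuting self-adjoint operators on the space of Hilbert--Schmidt operators
$T\colon H_2\to H_1,$ and one writes $f(A,B)(T)$ for $f(L_A,R_B)T.$

Fix orthonormal bases and read the matrix entries of $T$ as the coordinates of a vector in
$H_1\otimes H_2.$ This unitary map turns $L_A$ into $A\otimes1$ and $R_B$ into $1\otimes B^t,$
where $B^t$ is the transpose. Hence
\[
\tr f(A,B)(K^*)K=(f(A,B^t)\varphi\mid\varphi),
\]
where $\varphi$ is the vector corresponding to $K^*.$ Every vector arises in this way, and
transposition is a real linear bijection of the self-adjoint operators which preserves spectra.
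This proves:

\begin{theorem}[Hansen]\label{equivalence}
For given $H_1$ and $H_2,$ the map $(A,B)\to f(A,B)$ is convex exactly when
\[
(A,B)\to\tr f(A,B)(K^*)K
\]
is convex for each Hilbert--Schmidt operator $K\colon H_1\to H_2.$
\end{theorem}

In finite dimensions this is \cite[Theorem 1.1]{hansen2006}. The statement amounts to a change
of notation, and the lines above only abbreviate the known argument, cf.\ also Ando \cite{ando}.

\subsection{Concavity statements}

The work lies in proving that a given function is operator concave. For $t_1^pt_2^q$ the outcome
is Lieb's theorem \cite{lieb}. The principal new result of Hansen's paper,
\cite[Theorem 3.5]{hansen2006}, concerns the function
\begin{equation}\label{f}
f(t)=g_1(t_1)\cdots g_k(t_k),\qquad g_i(t_i)=\frac{t_i}{t_i+\mu_i}=1-\frac{\mu_i}{t_i+\mu_i},
\end{equation}
where $t\in\mathbf R_+^k$ and $\mu_1,\dots,\mu_k>0.$ This is the theorem whose proof we simplify.

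The original proof is the only one known to us. It reduces to matrices and applies a structure
theorem for the second Fr\'echet differential, established in \cite{hansen1997}. It then computes,
from divided differences, a family of generalized Hessian matrices of order $n_1+\cdots+n_k$ and
writes them as Hadamard products. Section~\ref{section: proof} dispenses with all of these steps.
The remaining sections show how far the argument reaches, and are not needed for the proof.

\section{Hansen's operator concave functions}\label{section: proof}

In this section $f$ is the function (\ref{f}). The definition and the scalar calculation that
follow are those of \cite[Definition 3.1 and Proposition 3.2]{hansen2006}.

\begin{definition}
Let $a(t)$ be the $k\times k$ matrix with $a_{ii}(t)=2t_i/\mu_i$ and $a_{ij}(t)=-1$ for $i\ne j.$
We put $D_k=\{t\in\mathbf R_+^k\mid a(t)\ge0\}.$
\end{definition}

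The set $D_k$ is convex, since $a(t)$ is affine in $t.$

\begin{proposition}\label{scalar}
The Hessian of $f$ is negative semi-definite at $t\in\mathbf R^k_+$ if and only if $t\in D_k.$
\end{proposition}

\begin{proof}
With $c_i=\mu_i/(t_i(t_i+\mu_i))>0$ we have $g_i'=c_ig_i$ and $g_i''=-a_{ii}c_i^2g_i.$ Therefore
$\partial_i\partial_jf=-f\,c_ia_{ij}c_j$ for all $i$ and $j,$ and $f$ is positive.
\end{proof}

\begin{theorem}[Hansen]\label{main}
For all $k\ge1$ and $\mu_1,\dots,\mu_k>0,$ the product (\ref{f}) is operator concave in $D_k.$
\end{theorem}

\begin{proof}
Let $x$ be a tuple in the domain $D_k,$ and let $h_i$ be any self-adjoint operator on $H_i.$
For small real $s$ put $G_i(s)=g_i(x_i+sh_i)$ and $F(s)=f(x+sh)=G_1(s)\cdots G_k(s).$
Dots denote derivatives at $s=0.$ As the tuples in the domain form a convex set, it suffices
to show that $\ddot F\le0.$ Set
\[
R_i=(x_i+\mu_i)^{-1}\qquad\text{and}\qquad Y_i=R_i^{-1}h_iR_i.
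\]
Since $g_i'(x_i)=\mu_iR_i^2$ and $g_i''(x_i)=-2\mu_iR_i^3,$ the Neumann series
\[
(x_i+sh_i+\mu_i)^{-1}=R_i-sR_ih_iR_i+s^2R_ih_iR_ih_iR_i-\cdots
\]
gives
\begin{equation}\label{one factor}
\begin{aligned}
\dot G_i&=\mu_iR_ih_iR_i=Y_i^*g_i'(x_i)=g_i'(x_i)Y_i,\\
\ddot G_i&=-2\mu_iR_ih_iR_ih_iR_i=Y_i^*g_i''(x_i)Y_i.
\end{aligned}
\end{equation}
Operators with different indices commute, so by the product rule
\[
\ddot F=\sum_i\ddot G_i\prod_{l\ne i}g_l(x_l)
+\sum_{i\ne j}\dot G_i\Bigl(\prod_{l\ne i,j}g_l(x_l)\Bigr)\dot G_j.
\]
Inserting (\ref{one factor}), with $Y_i^*$ to the left and $Y_j$ to the right, we obtain
\begin{equation}\label{identity}
\ddot F=\sum_{i,j=1}^kY_i^*\,(\partial_i\partial_jf)(x)\,Y_j.
\end{equation}
By Proposition~\ref{scalar}, the matrix $(-\partial_i\partial_jf(t))_{i,j}$ has for $t\in D_k$ a
positive semi-definite square root $b(t),$ which is real, symmetric and continuous in $t.$ With
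$W_l=\sum_jb_{lj}(x)Y_j,$ the identity reads $\ddot F=-\sum_lW_l^*W_l\le0.$
\end{proof}

Neither infinite dimensions nor the boundary of $D_k$ call for an approximation. The domain is
optimal, since by Proposition~\ref{scalar} it contains every open convex subset of
$\mathbf R_+^k$ on which $f$ is concave.

Differentiating resolvents along a line is a classical test for convexity. The closest use of it
that we know is by Aizenman and Cipolloni \cite[Sections 3 and 4]{aizenman}, who treat parallel
sums. Writing a second derivative as a quadratic expression with a middle matrix is the method of
Camino, Helton, Skelton and Ye \cite{camino}. What we add is the choice of $Y_i,$ which makes the
middle matrix the ordinary Hessian and so explains why concavity and operator concavity hold on
the same set. In Hansen's calculation, the counterpart of (\ref{one factor}) is that each block
of a generalized Hessian has rank one.

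\begin{corollary}[Hansen]
For every Hilbert--Schmidt operator $K,$ the trace
\[
\tr\left[\frac{A}{A+\mu_1}K^*\frac{B}{B+\mu_2}K\right]
\]
is jointly concave on the pairs of positive operators satisfying
$\min\sigma(A)\cdot\min\sigma(B)\ge\mu_1\mu_2/4.$
\end{corollary}

\begin{proof}
A point $t\in\mathbf R_+^2$ belongs to $D_2$ precisely when $\det a(t)\ge0,$ that is, when
$4t_1t_2\ge\mu_1\mu_2.$ Now combine Theorems~\ref{equivalence} and~\ref{main}.
\end{proof}

\section{More operator concave functions}

Each variable occurs only once in the product $\prod_i(1-\mu_i(t_i+\mu_i)^{-1}),$ and this alone
accounts for (\ref{identity}).

\begin{definition}
A read-once formula is an expression built from real constants and the variables $t_1,\dots,t_k$
by addition, multiplication and inversion, in which each variable occurs at most once. It is
regular in $D$ if no subformula to be inverted vanishes at a point of $D.$
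\end{definition}

\begin{theorem}\label{read once}
Let $f$ be given by a read-once formula which is regular in the convex set $D.$ If the Hessian
of $f$ is negative (positive) semi-definite throughout $D,$ then $f$ is operator concave (convex)
in $D.$
\end{theorem}

\begin{proof}
Fix $x$ in the domain and a self-adjoint tuple $h.$ For small $s,$ the operator $F(s)=f(x+sh)$
is obtained by substitution in the formula, so it is smooth in $s.$ We write $F$ for $F(0).$
Let $I$ be the set of indices of the variables that occur. We claim that there are operators
$Y_i,$ $i\in I,$ acting on $\bigotimes_{l\in I}H_l,$ such that
\begin{equation}\label{two identities}
\dot F=\sum_{i\in I}(\partial_if)(x)\,Y_i,\qquad
\ddot F=\sum_{i,j\in I}Y_i^*\,(\partial_i\partial_jf)(x)\,Y_j.
\end{equation}
The theorem then follows by taking a square root as in the proof of Theorem~\ref{main}.
We prove the claim by induction on the formula. It is trivial for a constant, and for $f=t_i$
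we take $Y_i=h_i.$

Suppose it holds for $f$ and $g,$ which have no variable in common, and put $G(s)=g(x+sh).$
The operators attached to $f$ commute with those attached to $g,$ and the two families of
operators $Y_i$ together serve for both $f+g$ and $fg.$ This is immediate for the sum and for the
first derivative $G\dot F+F\dot G$ of the product. Since $\dot F$ and $\dot G$ are self-adjoint,
the second derivative of the product is
\[
\ddot FG+\dot F^*\dot G+\dot G^*\dot F+F\ddot G,
\]
and these terms supply the four blocks $g\,\partial_i\partial_jf,$ $\partial_if\,\partial_jg,$
$\partial_ig\,\partial_jf$ and $f\,\partial_i\partial_jg$ of the Hessian of $fg.$

Finally, suppose the claim holds for $f,$ and let $g=1/f$ and $G(s)=F(s)^{-1}.$
With $Z_i=FY_iF^{-1}$ we find
\begin{align*}
\dot G&=-F^{-1}\dot FF^{-1}=\sum_i\Bigl(-\frac{\partial_if}{f^2}\Bigr)(x)\,Z_i,\\
\ddot G&=F^{-1}\bigl(2\dot F^*F^{-1}\dot F-\ddot F\bigr)F^{-1}
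=\sum_{i,j}Z_i^*\Bigl(\frac{2\,\partial_if\,\partial_jf}{f^3}
-\frac{\partial_i\partial_jf}{f^2}\Bigr)(x)\,Z_j.
\end{align*}
The functions evaluated at $x$ are $\partial_ig$ and $\partial_i\partial_jg,$ so this is
(\ref{two identities}) for $g.$
\end{proof}

\begin{corollary}
For $c\ge0,$ the function $(t_1\cdots t_k-c)^{-1}$ is operator convex in
$\{t\in\mathbf R_+^k\mid t_1\cdots t_k>c\}.$
\end{corollary}

\begin{proof}
Since $\ell(t)=\sum_i\log t_i$ is concave, the set is open and convex, and on it the function
equals the sum $\sum_{n\ge1}c^{n-1}e^{-n\ell(t)}$ of convex functions. Hence
Theorem~\ref{read once} applies.
\end{proof}

The case $c=0$ is Ando's theorem \cite[Theorem 5]{ando}, which Hansen reproved with generalized
Hessians \cite[Theorem 4.1]{hansen2006}.

\section{Appendix}

For completeness we also recover \cite[Corollary 2.2]{hansen2006}.

\begin{theorem}[Lieb, Ando]
If $p_1,\dots,p_k\ge0$ and $p=p_1+\cdots+p_k\le1,$ then $t_1^{p_1}\cdots t_k^{p_k}$ is operator
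concave in $\mathbf R_+^k.$
\end{theorem}

\begin{proof}
For $u\in\mathbf R_+^k,$ the Cauchy--Schwarz inequality gives
\[
f_u(t):=\Bigl(1+\sum_{i=1}^k\frac{u_i}{t_i}\Bigr)^{-1}
=\min_{c_0+\cdots+c_k=1}\Bigl(c_0^2+\sum_{i=1}^k\frac{c_i^2t_i}{u_i}\Bigr).
\]
As a minimum of affine functions $f_u$ is concave, and by Theorem~\ref{read once} it is operator
concave. By continuity in the exponents we may assume that all $p_i>0$ and $p<1.$ Writing
$f_u(t)=\int_0^\infty e^{-s/f_u(t)}\,ds$ and integrating first in $u,$ we get
\[
\int_{\mathbf R_+^k}f_u(t)\prod_{i=1}^ku_i^{p_i-1}\,du
=\Gamma(1-p)\prod_{i=1}^k\Gamma(p_i)\,t_i^{p_i}.
\]
By the spectral theorem the same formula holds, in the weak sense, for tuples of operators,
and the assertion follows.
\end{proof}

For $k=2,$ Theorem~\ref{equivalence} turns this into Lieb's concavity of
$(A,B)\to\tr A^{p_1}K^*B^{p_2}K.$ Positive operators that are not invertible are included by
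adding $\varepsilon>0$ and passing to the limit.

The operator concavity of $f_u$ goes back to Anderson and Duffin \cite{anderson}, and the integral
is the one used in \cite[Section 4.2]{aizenman}. Other brief proofs of Lieb's theorem use
perspectives \cite{effros,nikoufar}. We do not claim that this appendix is shorter than those
proofs; it shows that the same identity underlies the results of Lieb, Ando and Hansen.

\end{document}
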